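# Axions of Any Mass Make Weakly Charged Extremal Horizons Singular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an axion of any nonzero mass and any nonzero photon coupling makes the horizon of a weakly charged extremal rotating black hole singular. The asymptotically flat solution exists and contains a mode with scaling exponent $\gamma<1$. Both the tidal force and the electromagnetic field therefore diverge along infalling light rays. For heavy axions at weak coupling this holds at every spin, and we find $1-\gamma$ explicitly. A massive dilaton also gives $\gamma<1$. Our main tool is a self-adjoint operator that determines the exponents at arbitrary coupling.

**Introduction.**—The extremal Kerr-Newman (KN) horizon is smooth because the stationary axisymmetric deformations of its throat scale as integer powers $\rho^\gamma$ of the affine distance $\rho$. Higher-derivative terms shift these exponents and produce infinite tidal forces [1,2].

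Horowitz, Kolanowski, Remmen and Santos [3] found the same effect in a two-derivative theory with an axion of mass $m$ and coupling $g$. For $m>0$ their evidence is numerical. They obtained $\gamma<1.6$ throughout a large sample of parameters, with $\gamma\neq1$ at almost all points, and confirmed in examples that the mode is excited. They checked self-adjointness numerically, left the coefficient in $1-\gamma=O(1/m^2)$ undetermined, and predicted similar behavior for dilatons.

In this paper we prove a sharper statement, with no exceptional masses or couplings:

*For every $m>0$, $g\ne0$ and angular momentum $J\neq0$, and every sufficiently small charge $Q\ne0$, there is an asymptotically flat extremal black hole whose lowest exponent obeys $0<\gamma<1$. This mode has nonzero amplitude, so the horizon is singular.*

Earlier analytic work covers massless axions, through perturbative near-horizon geometries [4] and a $\rho\log\rho$ term in the axion at order $Q^4$ [3]. Related singularities occur for externally deformed dilatonic black holes [5] and in quadratic gravity [6]. We use the standard sigma-model reduction [7,8], which Ref. [4] applied to the massless axion. The linearized sigma model on a vacuum throat was studied in Ref. [9], and the $\gamma=1$ deformations of KN were classified in Ref. [10]. Our gauge-invariant variable is modeled on that of multi-field inflation [11].

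**Theory and Methodology.**—With $G=1$, the theory of Ref. [3] is
$$16\pi\mathcal L=R-F_{\mu\nu}F^{\mu\nu}-2(\nabla a)^2-2m^2a^2-g\,a\,F_{\mu\nu}\widetilde F^{\mu\nu}.\tag{1}$$
We take stationary axisymmetric fields with the usual time-azimuth reflection symmetry, so that $ds^2=e^{-2u}(d\phi+\varpi\,d\tau)^2+e^{2u}g_3$ with $g_3$ static.

Let $\psi=A_\phi$, and let $\chi$ and $v$ be the electric and twist potentials. The scalars $\Phi=(u,v,\psi,\chi,a)$ couple to $g_3$ with Lagrangian $R_3-2|\nabla\Phi|^2-2m^2a^2e^{2u}$. The target metric is $|\mathsf e_P|^2+|\mathsf e_Z|^2+da^2$, where
$$\mathsf e_P=du+ie^{2u}(dv+\chi d\psi-\psi d\chi),\qquad \mathsf e_Z=e^u[d\psi+i(d\chi-ga\,d\psi)].\tag{2}$$
We identify $\mathbb C$ with $\mathbb R^2$ and write the Euclidean product as a dot. With the traceless real-linear map $\Lambda Z=i\,\mathrm{Re}\,Z$,
$$d\mathsf e_P=2i(\mathrm{Re}\,\mathsf e_P\wedge\mathrm{Im}\,\mathsf e_P-\mathrm{Re}\,\mathsf e_Z\wedge\mathrm{Im}\,\mathsf e_Z),\qquad d\mathsf e_Z=du\wedge\mathsf e_Z-g\,da\wedge\Lambda\mathsf e_Z.\tag{3}$$

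A near-horizon geometry (NHG) has $\Phi=\Phi(z)$ and
$$g_3\propto W(z)^2\left(-\rho^2d\tau^2+d\rho^2/\rho^2+dz^2\right),\tag{4}$$
with poles at $z=0,z_*$ and $W'(0)=1$. Let $\Gamma\propto W^2e^{2u}$ be the four-dimensional warp factor, and let $T=(P,Z,a')$ be the frame components of $\Phi'$. Set $P=p+i\omega$, $q=Z\cdot\Lambda Z$ and $\mathcal V=m^2\Gamma a^2$. The field equations are
$$\frac{(WP)'}{W}=-2i\omega P+|Z|^2+\mathcal V,\quad \frac{(WZ)'}{W}=(2i\omega-p)Z+ga'\Lambda^TZ,\quad \frac{(Wa')'}{W}=m^2\Gamma a-gq,\tag{5}$$
$$W''=-(1+2\mathcal V)W,\qquad |T|^2=(W'/W)^2+1+\mathcal V.\tag{6}$$

A perturbation $\delta\Phi$ has frame components $\xi=(\alpha,\beta,\eta)$, with $\alpha=\alpha_1+i\alpha_2$. By Eq. (3),
$$\delta P=\alpha'+2i\,\mathrm{Im}(\bar\alpha P-\bar\beta Z),\qquad \delta Z=\beta'+\alpha_1Z-p\beta-g\Lambda(\eta Z-a'\beta).\tag{7}$$
We call $\xi$ *regular* if $\alpha/W^2$, $\beta/W$ and $\eta$ are smooth functions on the sphere. We call it *even* if equatorial reflection sends it to $(\bar\alpha,\bar\beta,-\eta)$. A reflection-symmetric black hole contains only even modes, and "lowest exponent" refers to these.

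**Results.**—We begin with a statement that holds on every NHG, at any coupling (Sec. A of the Supplemental Material). For $\gamma\notin\{0,\pm1,-2\}$, modes proportional to $\rho^\gamma$ correspond, up to gauge, to regular solutions of
$$L\xi\equiv-W^{-1}D(WD\xi)-R(\xi,T)T+\tfrac12\nabla_\xi\nabla\mathcal V+4(T\cdot\xi)T=\gamma(\gamma+1)\xi.\tag{8}$$
Here $D$ is the target-space covariant derivative along $\Phi(z)$, $R$ is the target curvature, and $\mathcal V$ is differentiated at fixed $W$. The last term is the entire effect of perturbing $g_3$. The operator $L$ is self-adjoint in $L^2(Wdz)$ and has discrete spectrum. Thus $\lambda=\gamma(\gamma+1)$ is real and obeys the Rayleigh-Ritz principle.

Next, let $M$ be the mass of extremal KN with charges $J$ and $Q$, and define
$$k=|J|/M^2,\qquad K=k^2=1-Q^2/M^2,\qquad \mu=m^2M^2,\qquad \epsilon=gQ/M.$$
Small $\epsilon$ covers both weak coupling at any spin and small charge at any coupling. We use units with $M=1$ except where $M$ is shown.

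Let $(k,\mu)$ range over a compact subset of $(0,1]\times(0,\infty)$. For all sufficiently small $\epsilon$ there is an asymptotically flat, reflection-symmetric extremal solution close to KN (Sec. D). Its lowest exponent is (Sec. B)
$$\gamma=1-\epsilon^2\mathcal F(k,\mu)+O(\epsilon^4).\tag{9}$$
If $\mathcal F>0$ on the compact set, the solution contains this mode with amplitude (Sec. E)
$$\mathcal A=-\frac{Q}{1+K}\left[1+\frac{\mathcal S}{\mathcal F}+o(1)\right]\qquad(\epsilon\to0).\tag{10}$$
The functions $\mathcal F$ and $\mathcal S$ are given in Eqs. (B8) and (B9). When $\mathcal A\neq0$, an ingoing equatorial null geodesic with affine tangent $U$ and zero angular momentum sees
$$F(U,\partial_\phi)\propto\rho^{\gamma-1},\qquad R(U,\partial_\phi,U,\partial_\phi)\propto\rho^{\gamma-2},\tag{11}$$
with nonzero coefficients.

We establish $\mathcal F>0$ and $\mathcal F+\mathcal S>0$ in three regimes (Sec. C).

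(i) *Small charge, any mass.* For every $\mu>0$,
$$\mathcal F(1,\mu)>\frac{\mu}{7(\mu+2)(\mu+8)},\qquad \mathcal S(1,\mu)>0.\tag{12}$$
Sending $Q\to0$ at fixed $m$, $g$ and $J$ gives $k\to1$ and $\epsilon\to0$. This proves the statement in the Introduction.

(ii) *Heavy axion, any spin.* There is a $\mu_0$ such that $\mathcal F,\mathcal S>0$ for all $\mu>\mu_0$ and $0<k\le1$. As $\mu\to\infty$, $\mu\mathcal F$ tends to
$$C=\frac{2K\,\Pi(K)}{385(1+K)^6}+\frac{24}{77}K^4(5-2K+2K^2-2K^3+5K^4)\int_0^1\frac{x^{12}\,dx}{(1+Kx^2)^7},\tag{13}$$
$$\Pi=979-3465K+2269K^2+1453K^3+1660K^4+980K^5+300K^6.$$
This is the coefficient left open in Ref. [3]. At small charge it gives
$$1-\gamma\simeq\left(\frac{9\pi}{64}-\frac1{10}\right)\frac{g^2Q^2}{m^2M^4}.\tag{14}$$
For $Q/M=0.01$ and $g=mM=10$ the right side is $3.4\times10^{-5}$, in agreement with the value $\gamma\approx0.99997$ reported there.

(iii) *Light axion.* For each $0<k<1$, both inequalities hold at sufficiently small $\mu$.

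Two further results show that the eigenvalue $\lambda=2$, or $\gamma=1$, is exceptional outside these regimes too (Sec. C). For each $\mu$, $\mathcal F$ vanishes for at most finitely many $k$. Also, consider any connected analytic family of reflection-symmetric NHGs that meets regime (i). Only a measure-zero subset of it has the even eigenvalue $\lambda=2$, however strong the coupling becomes.

Finally, replace the two electromagnetic terms of Eq. (1) by $-e^{-ga}F_{\mu\nu}F^{\mu\nu}$, so that $a$ is a dilaton. For every $m>0$ and $g\neq0$, the weakly charged NHG again has $0<\gamma<1$ (Sec. F).

**Discussion.**—No choice of nonzero axion mass and coupling keeps the weakly charged extremal KN horizon smooth. Since $\gamma<1$, the tidal force is not even integrable along the infalling geodesic.

Our thresholds on $\epsilon$ are not explicit, and we have not fixed the sign of $\mathcal F$ at intermediate mass and spin. At large $\epsilon$ the bound $\gamma<2$ still rests on the numerics of Ref. [3], which also show that $\gamma$ can exceed one there. For the dilaton we have treated only the throat. It would be interesting to use Eq. (8) to bound $\gamma$ at strong coupling, and to extend the amplitude calculation to small nonzero temperature.

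## Supplemental Material

### A. The mode operator

After removing the $d\rho\,dz$ component by a shift of $\rho$, multiply the three terms of Eq. (4) by $e^{2h_1}$, $e^{2h_2}$ and $e^{2h_3}$. Let $\mathcal D=\rho\partial_\rho$. The linearized equations for $R^\tau{}_\tau-R^\rho{}_\rho$, for $R_{\rho z}$ and for the scalars are
$$\begin{aligned}W^{-1}[W(h_1-h_2)']'&=\mathcal D(\mathcal D-1)h_3,\\ \mathcal D\,(h_1'-h_3W'/W+2T\cdot\xi)&=-(h_1-h_2)',\\ [L-\mathcal D(\mathcal D+1)]\xi&=[(h_1+h_2-h_3)'+4T\cdot\xi]\,T-h_3\nabla\mathcal V.\end{aligned}\tag{A1}$$
Define
$$c(\rho)=\frac{\int Wh_3\,dz}{\int W^3dz},\qquad f=\frac1W\int_0^zW(cW^2-h_3)\,dz,\qquad\hat\xi=\xi+fT.$$
The function $f$ vanishes at both poles, and $c$ and $\hat\xi$ are gauge invariant.

Integrating the first equation gives $\mathcal D(\mathcal D-1)c=0$ and $(h_1-h_2)'=-\mathcal D(\mathcal D-1)f$. For perturbations with no $\rho$-independent part, the second then gives
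$$h_1'=h_3W'/W-2T\cdot\xi+(\mathcal D-1)f.$$
Differentiating Eq. (5) and using Eq. (6) yields
$$L(fT)=(2f+2hW'/W-h')T-h\nabla\mathcal V,\qquad h=(Wf)'/W.$$
Since $h+h_3=cW^2$, the system (A1) reduces to
$$\mathcal D(\mathcal D-1)c=0,\qquad[L-\mathcal D(\mathcal D+1)]\hat\xi=-cW^2\nabla\mathcal V.\tag{A2}$$
For $\gamma\neq0,1$ we get $c=0$ and hence Eq. (8). Smoothness of the axis, including the condition $2\alpha_1+h_3=0$ that excludes a conical deficit, makes $\hat\xi$ regular.

Conversely, given a regular eigenfunction, set $h_3=0$ and $h_1'=h_2'=-2T\cdot\xi$. This solves Eq. (A1). The $\rho$ component of the Bianchi identity gives the remaining Einstein equation along AdS$_2$. The $z$ component shows that the $zz$ equation holds everywhere if it holds at one $z$.

The undifferentiated $h_{1,2}$ enter the $zz$ equation only through $(\gamma+2)(\gamma h_1-h_2)$. It therefore fixes one integration constant, and the other is pure gauge. The fields $\varpi$ and $A_\tau$ follow by quadrature when $\gamma\ne-1$.

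It remains to identify the regular solutions with the eigenfunctions of a self-adjoint operator. Near a pole, $p=-1/z+O(z)$ and $\omega,a'=O(z)$. Hence
$$L=-W^{-1}\partial_zW\partial_z+\mathrm{diag}(4,4,1,1,0)/z^2+O(1)\partial_z+O(1/z).$$
Its symmetric quadratic form is bounded below and has a compactly embedded domain, so the Friedrichs extension has discrete spectrum.

Put $y=(\alpha/W^2,\beta/W,\eta)$ and vary Eq. (5) using Eq. (7). For constant $y$ the singular terms of $L$ cancel. For $\beta$ and $\alpha_2$ this follows from $W'/W+p=O(z)$. For $\alpha_1$ it follows from $2a''=m^2\Gamma a-gq$ at the pole.

The eigenvalue equation is thus $y''+z^{-1}N_1y'+N_0y=0$, with $N_{0,1}$ analytic and even. The matrix $N_1(0)$ is triangular with diagonal $(5,5,3,3,1)$, so the Frobenius method gives five regular solutions. There are no other finite-energy solutions. Indeed, the form of $L-\lambda$ is positive on a short interval $(0,z_1)$, so such a solution is fixed by its five values at $z_1$.

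### B. The lowest exponent

**The background.** Divide $Z$ and $a$ by $Q$. Equations (5) and (6) then depend analytically on $(\epsilon,Q)$, including at $Q=0$, and so does $L$.

Write $x=\cos z$ and $\sigma=\sin z$. At $\epsilon=0$ there are solutions with $a=0$, $W=\sigma$ and
$$\Gamma=1+\kappa^2(x-x_0)^2,\qquad\omega=\frac{\kappa\sigma}{\Gamma},\qquad Z=\frac{iQe^{i\delta}[1-i\kappa(x-x_0)]^2}{\Gamma^{3/2}},\qquad\kappa^2=\frac{1-Q^2}{1-x_0^2}.$$
KN has $x_0=\delta=0$. On it the axion operator is
$$H=H_0+\mu\Gamma,\qquad H_0=-\partial_x\sigma^2\partial_x,$$
and $H\ge2+\mu$ on odd functions.

Now shoot from the north pole with these data and a free value of $a(0)$. Impose $W'=p=\mathrm{Re}\,Z=a=0$ at some $z_e$. At KN the Jacobian with respect to $(z_e,x_0,\delta,a(0))$ is triangular. It is invertible because $k\ne0$ and $H$ has no odd kernel.

The implicit function theorem, followed by reflection about $z_e$, gives an analytic family of regular NHGs. The symmetry $(\epsilon,a)\to(-\epsilon,-a)$ makes $a$ odd in $\epsilon$ and the other quantities in Eq. (5) even. The charges change by a relative $O(\epsilon^2)$. We may therefore label the family by its actual charges without affecting Eq. (9).

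**The unperturbed mode.** At $g=0$ the target is $\mathbb{CH}^2\times\mathbb R$. On $\zeta=(\alpha,\beta)$ the complex structure is $(i\alpha,-i\beta)$. With $Y=(P,Z)$, the $\mathbb{CH}^2$ connection is
$$D_0\zeta=(\alpha'+2i\omega\alpha-Z\bar\beta,\ \beta'-i\omega\beta+Z\bar\alpha),\qquad\nabla_\zeta\zeta=(2i\alpha_2\alpha-|\beta|^2,\ (\alpha_1-2i\alpha_2)\beta),\tag{B1}$$
where the second formula is for constant frame components. The sectional curvature is $-4$ on complex lines and $-1$ on totally real planes.

On KN, $|Y|=1/\sigma$. In a parallel frame, $L$ splits into $H$ and associated Legendre operators of orders $2,2,1,1$. The lowest even eigenvalue is $2$, and it is simple. With $w=1-ikx$ we have $P=(ik-x)/(\sigma w)$, and the eigenfunction is
$$\zeta_0:\qquad\alpha=\frac{Q\sigma^2}{w},\qquad\beta=\frac{\sigma(k+ix)w^2}{\Gamma^{3/2}},\qquad\|\zeta_0\|^2=\frac43.\tag{B2}$$
One checks from Eq. (B1) that $\zeta_0/\sigma$ is a parallel unit vector orthogonal to the complex line of $Y$. This eigenfunction continues analytically to an eigenfunction $\Xi$ at small $\epsilon$. Its $\alpha$ component is odd in $Q$.

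**The shift.** The quadratic form $I$ of $L$ is half the second variation of $\int W(|T|^2+\mathcal V)dz$, plus the last term of Eq. (8):
$$\begin{aligned}I=\int W dz\,\big\{&|\delta P|^2+|\delta Z|^2+2\omega\,\mathrm{Im}(\bar\alpha\,\delta P-\bar\beta\,\delta Z)+Z\cdot(\alpha_1\delta Z-\alpha_1'\beta)\\&-gZ\cdot\Lambda(\eta\,\delta Z-\eta'\beta)+\eta'^2+\mu\Gamma(\eta^2+4a\eta\alpha_1+2a^2\alpha_1^2)+4(T\cdot\xi)^2\big\}.\end{aligned}\tag{B3}$$
On the exact background, take the trial field $\zeta=Wn$ with $\eta=O(\epsilon)$, where
$$n=(-e^{-i\varphi}Z,\ e^{i\varphi}P)/|Y|,\qquad\varphi'=3\omega,\qquad\varphi(z_e)=-\pi/2.$$
This reduces to Eq. (B2) at $\epsilon=0$. It lets us avoid solving for the background at order $\epsilon^2$.

Omit for a moment the explicit $g$ in Eq. (7). The first line of Eq. (B3) is then the $\mathbb{CH}^2$ second variation,
$$|D_0\zeta|^2+|Y|^2|\zeta|^2+Y\cdot D_0\nabla_\zeta\zeta.$$
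We evaluate it in three steps.

- Since $|n|=1$ and $D_0n=O(\epsilon^2)$, we have $|D_0\zeta|^2=W'^2+O(\epsilon^4)$.
- Equation (6) gives $\int W(W'^2+W^2|Y|^2)dz=\int W^3(2+3\mathcal V-a'^2)dz$.
- The last term is integrated by parts, using $W^{-1}D_0(WY)=(\mathcal V,\,ga'\Lambda^TZ)$.

Now restore $g$ and integrate the term containing $\eta'\beta$ by parts. Tracelessness of $\Lambda$ gives $(iZ)\cdot\Lambda\beta=(i\beta)\cdot\Lambda Z$. Up to $O(\epsilon^4)$ we find
$$I-2\|\xi\|^2=\int_{-1}^1dx\,\big\{\mathcal V(4\sigma^2+|\alpha|^2)-\sigma^2a'^2+2ga'B+\eta(H-2)\eta-2\eta(g\,\delta q-2\mu\Gamma a\alpha_1)\big\},\tag{B4}$$
$$B=\delta Z\cdot\Lambda\beta-\omega\,(i\beta)\cdot\Lambda\beta+\alpha_2\,Z\cdot\Lambda(i\beta).$$
All coefficients are now evaluated on KN and $\zeta_0$, for which
$$\delta Z=\frac{\beta\,[2x+ik(1+x^2)]}{\sigma\bar w}+i\alpha_2Z.$$
For the axion, with $V=x(K+x^2)$, this gives
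$$q=\frac{2Q^2kx(1-Kx^2)}{\Gamma^3},\qquad Q\,\delta q=\frac{(xVq)_x}{x},\tag{B5}$$
$$Q^2\sigma B=-\tfrac12V^2q_x+2V(Q^2-x^2)q+Q^2k\left[\frac{Q^2(3+K)x^2}{\Gamma^2}-\frac{2x^2}{\Gamma}\right].\tag{B6}$$

The leading background axion and the minimizing $\eta$ are the odd solutions of
$$Ha=gq,\qquad(H-2)\eta=g\,\delta q-2\mu Q\sigma^2a.\tag{B7}$$
With this $\eta$ the trial field differs from $\Xi$ by $O(\epsilon^2)$ in the form norm. Its Rayleigh quotient is therefore $\lambda+O(\epsilon^4)$. This proves Eq. (9), with
$$4\epsilon^2\mathcal F=\int_{-1}^1dx\,\big\{\eta(H-2)\eta-2ga(\sigma B)_x+\sigma^4a_x^2-\mu\sigma^2(4\Gamma+Q^2\sigma^2)a^2\big\}.\tag{B8}$$
We also define
$$Q\epsilon^2\mathcal S=\tfrac32\mu\int_{-1}^1dx\,\sigma^2a\,(\Gamma\eta+Q\sigma^2a).\tag{B9}$$
Both $\mathcal F/K$ and $\mathcal S/K$ are independent of $g$ and analytic for $0\le K\le1$.

### C. Signs of $\mathcal F$ and $\mathcal S$

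**Small charge.** Take $k\to1$, so that $\Gamma=1+x^2$. Let $a_0=x/\Gamma$ and $\langle f_1,f_2\rangle=\int_{-1}^1f_1f_2\,dx$. Equations (B5) and (B6) become
$$q=\tfrac14Q^2H_0a_0,\qquad\delta q=Q(H_0-2)a_0,\qquad(\sigma B)_x=2x-H_0a_0.$$
Since $Ha_0=H_0a_0+\mu x$, Eq. (B7) is solved by $a=\frac14gQ^2\hat a$ and $\eta=gQ\hat\eta$, where
$$\hat a=a_0-\mu H^{-1}x,\qquad\hat\eta=a_0-\mu(H-2)^{-1}x.$$
We need the integrals
$$c_0=\langle x,a_0\rangle=2-\tfrac\pi2,\qquad\langle a_0,H_0a_0\rangle=\tfrac23,\qquad e_0=\langle a_0,(H_0-2)a_0\rangle=\tfrac53-\tfrac\pi2.$$
The terms quadratic in $a$ are of higher order in $Q$. With $G_j=\langle x,(H-j)^{-1}x\rangle$, Eq. (B8) becomes
$$8\mathcal F(1,\mu)=\mu\,[(\mu+2)G_0+2\mu G_2-3c_0].\tag{C1}$$

Bessel's inequality gives $G_j\ge\sum_y\langle x,y\rangle^2/\langle y,(H-j)y\rangle$ for any $(H-j)$-orthogonal set of odd functions $y$. Use $\{a_0\}$ for $G_0$ and $\{x,\ a_0-5x/8\}$ for $G_2$. Then
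$$(\mu+2)G_0\ge c_0+\frac{2e_0}{\mu+r_1},\qquad\mu G_2\ge c_0-\frac{e_0}{\mu+r_2},$$
where $r_1=2/(3c_0)\approx1.553$ and $r_2=e_0/(c_0-5/12)\approx7.647$. Hence
$$\mathcal F(1,\mu)\ge\frac{e_0(r_2-r_1)\,\mu}{4(\mu+r_1)(\mu+r_2)}.$$
Since $e_0(r_2-r_1)/4\approx0.146>1/7$, the first inequality of Eq. (12) follows.

For $\mathcal S$ we use a maximum principle on $[0,1]$. If $(H-j)(xy)=xr$ with $j=0$ or $2$, then
$$-x^{-2}(x^2\sigma^2y_x)_x+(2-j+\mu\Gamma)y=r.$$
The potential is positive. So $r<0$ at a negative minimum of $y$ and $r>0$ at a positive maximum, endpoints included. If $r$ never passes from negative to positive as $x$ increases, then neither does $y$.

Apply this to $y=\hat a/x-t$ for a constant $t\ge0$. Here $r=8\sigma^2/\Gamma^3-t(2+\mu\Gamma)$ is decreasing, and it is nonnegative for $t=0$. Thus $\hat a/x$ is positive and nonincreasing, and $\sigma^2\hat a/x$ is strictly decreasing.

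Apply it next to $y=\hat\eta/x$, for which $r=2(3-6x^2-x^4)/\Gamma^3$. We also have $\mu\langle\Gamma x,\hat\eta\rangle=\langle x,(H_0-2)a_0\rangle=0$. So $\hat\eta$ changes sign exactly once on $(0,1)$, from positive to negative, at some $x_*$. Therefore
$$\mathcal S(1,\mu)=\tfrac34\mu\int_0^1\left[\frac{\sigma^2\hat a}{x}-\frac{\sigma^2\hat a}{x}\Big|_{x_*}\right]\Gamma x\hat\eta\,dx>0.$$

**Heavy axion.** For smooth $f$ we have $\mu(H-j)^{-1}f=f/\Gamma+O(1/\mu)$ in $L^2$, uniformly in $K$. With $\mathcal G=q/\Gamma$,
$$\mu a\to g\mathcal G,\qquad\mu\eta\to\frac gQ\left[V\mathcal G_x+(4K+6x^2-2)\mathcal G\right].$$
The $a_x^2$ term in Eq. (B8) is bounded by $\langle a,gq-\mu\Gamma a\rangle=O(\mu^{-2})$. In the remaining terms, $\mathcal G_x^2$ cancels against the first term of Eq. (B6). Integration by parts leaves
$$\frac{C}{2K}=\frac{Q^2(5-7K-2K^2)}{(1+K)^6}+\int_0^1\frac{x^2(1-Kx^2)}{\Gamma^7}\Big\{4\Gamma-(1-Kx^2)\big[7+6K-15K^2+(18-23K)x^2-15x^4\big]\Big\}dx.$$
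The integrals $I_j=\int_0^1x^{2j}\Gamma^{-7}dx$ obey $(2j+1)I_j=(1+K)^{-6}+(11-2j)KI_{j+1}$. Reducing all of them to $I_6$ gives Eq. (13).

From $K^3\ge K^2-K/4$ and $K^4\ge K^2/2-1/16$ we get $\Pi\ge875-3829K+4552K^2$. This quadratic has negative discriminant, so $C/K>0$ on $[0,1]$.

In the same way,
$$\mu\mathcal S\to\frac{3}{2Q^4}\int_{-1}^1\mathcal G^2\left[\tfrac52K-1+x^2b_0\right]dx,\qquad 2b_0=9-5K+5K^2-(5-9K+3K^2)x^2-5Kx^4.$$
The function $b_0$ is concave in $x^2$ and exceeds $1.9$ at $x^2=0$ and $x^2=1$. This proves positivity for $K\ge2/5$.

For $K<2/5$, write $\mathcal G^2\propto x^2E(Kx^2)$ with $E(t)=(1-t)^2/(1+t)^8$. In this range $|E'/E|\le10$. The identity $\int(x^3\sigma^2E)_x\,dx=0$ then shows that the mean of $x^2$ with weight $\mathcal G^2$ is at least $3/5-K$. The mean of the bracket is therefore at least $0.14$. Uniform convergence of $\mu\mathcal F/K$ and $\mu\mathcal S/K$ completes the proof of (ii).

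**Light axion.** Equation (B5) gives $\langle x,\delta q\rangle=4Q^3k/(1+K)^2$, which is nonzero for $0<k<1$. As $\mu\to0$, the operator $(H-2)^{-1}$ has a simple pole along $x$. Hence
$$\mathcal F=\frac{30K(1-K)^2}{(1+K)^4(5+3K)\,\mu}+O(1),\qquad\mathcal S=O(1),$$
which proves (iii).

**Other parameters.** The function $\mathcal F/K$ is analytic on $[0,1]$ and positive at $K=1$, so it has finitely many zeros. At finite coupling, $\lambda=2$ is an even eigenvalue exactly when a $5\times5$ determinant vanishes: that of the five regular solutions against the five equatorial conditions. This determinant is analytic along the family and nonzero in regime (i), so its zero set has measure zero.

### D. The asymptotically flat solutions

**Setup.** Write $g_3=-N^2d\tau^2+e^{2\nu}(ds^2+d\theta^2)$. In this section $\sigma=\sin\theta$, $x=\cos\theta$, and $\nabla$ is the flat derivative in $(s,\theta)$. The symbols $\omega$ and $Z$ denote the one-forms $\mathrm{Im}\,\mathsf e_P$ and $\mathsf e_Z$. With $\mathcal U=m^2a^2e^{2u+2\nu}$, we solve
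$$\begin{gathered}\nabla^2N=-2\mathcal UN,\qquad\nabla\cdot(N\nabla u)=N(2|\omega|^2+|Z|^2+\mathcal U),\qquad\nabla\cdot(Ne^{2u}\omega)=0,\\ \nabla\cdot(Ne^uZ)=Ne^u(2i\omega\cdot Z+g\nabla a\cdot\Lambda^TZ),\qquad\nabla\cdot(N\nabla a)=N(m^2e^{2u+2\nu}a-gq),\\ \nabla^2\nu+|\nabla\Phi|^2+\mathcal U=b\,\vartheta'(s).\end{gathered}\tag{D1}$$
Here $\vartheta$ is a smooth cutoff that decreases from $1$ for $s\le0$ to $0$ for $s\ge1$. The number $b$ is an auxiliary unknown, which will turn out to vanish.

Extremal KN, with Boyer-Lindquist radius $r=M+e^s$, has $N=e^s\sigma$ and $e^{2u+2\nu}=\Sigma\equiv r^2+J^2x^2/M^2$. We measure deviations from the KN solution (subscript $0$) that has the same charges as the NHG of Sec. B:
$$\delta u=y_0,\qquad\delta\psi+i\delta\chi=Q\sigma e^{-u_0}y_1,\qquad\delta v+\chi_0\delta\psi-\psi_0\delta\chi=\sigma^2e^{-2u_0}y_2.$$
The unknowns $\mathbf y=(\delta\log N,\delta\nu,y_j,a/Q)$ are even about both poles and respect equatorial reflection.

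Set $\mathbf y=\vartheta\,\mathbf y_{\rm NH}+\tilde{\mathbf y}$. Here $\mathbf y_{\rm NH}$ describes the NHG relative to the KN throat, with $z=z_*\theta/\pi$ and $\rho=e^{z_*s/\pi}$. Its $\delta\log N$ grows linearly in $s$, but only the gradient of $\log N$ enters the equations.

Let $\mathcal X^j$ consist of the functions whose local $C^{j,1/8}$ norms are $O(e^{-3|s|/4})$. We take $\tilde{\mathbf y}\in\mathcal X^2$ and sources in $\mathcal X^0$, with two modifications.

- The components $\delta\log N$ and $\delta\nu$ may also contain multiples of $1-\vartheta$.
- The axion source lies in the subspace of $\mathcal X^0$ that is pointwise $O(e^{-s})$. For the axion correction $\tilde a$, we require $\Sigma\tilde a$, $\nabla\tilde a$ and $(\partial_s^2+\Delta_{S^2})\tilde a$ to lie in the same subspace.

Divide the first five equations of Eq. (D1) by $N$, $N$, $N\sigma^2e^{2u}$, $QN\sigma e^u$ and $QN$. Inverse powers of $\sigma$ then occur only in terms $\partial_\theta y/\sigma$, which are $C^{0,1/8}$ for even $y\in C^{2,1/8}$. Also, KN approaches its throat and flat space at the rate $e^{-|s|}$.

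The equations therefore define a map between these spaces. It is smooth in $(\tilde{\mathbf y},b)$ and, with its derivative, continuous in $(\epsilon,Q,\mu)$, including at $Q=0$.

**The linearization.** At $\epsilon=0$ the linearization is triangular in the order $(a,N,y_j,\nu)$. We show that each diagonal block is invertible.

*The axion.* The operator is $\partial_s^2+\partial_s+\Delta_{S^2}-m^2\Sigma$ on odd functions. The barriers $1$, $|x|^{3/4}e^{3s/4}$ and, for large $s$, $e^{-3s}$ give a unique solution that is $O(\min(e^{3s/4},e^{-3s}))$. At large $s$, interior estimates give $\nabla\tilde a=O(e^{-s})$. So $\Sigma\tilde a$ is $O(e^{-s})$ with gradient $O(e^s)$. Interpolation puts $\Sigma\tilde a$ in $\mathcal X^0$, and Schauder estimates put $\tilde a$ in $\mathcal X^2$.

*The metric functions.* The operators are $\partial_s^2+2\partial_s+\Delta_{S^3}$ for $\delta\log N$ and $\nabla^2$ for $\delta\nu$. All nonconstant angular modes have exponents of modulus at least one, so both operators are invertible on them. The constant modes are integrated from $s=-\infty$. The number $b$ removes the final slope of $\delta\nu$, and the multiples of $1-\vartheta$ absorb the limiting values.

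*The fields $y_j$.* This block is the Jacobi operator $\mathcal J_{\rm KN}$ of the harmonic map into $\mathbb{CH}^2$. We may ignore the rescaling by $Q$: it conjugates the operator when $Q\neq0$ and adds a triangular term when $Q=0$.

The corresponding flat-space operator $\mathcal J_0$ acts on $y_j$ as $j(j+1)-\partial_s^2-\partial_s-\Delta_{S^{2j+2}}$. It is invertible for the weight $e^{-3s/4}$ on the whole cylinder. Consider $\mathcal J_t=(1-t)\mathcal J_0+t\mathcal J_{\rm KN}$. Since the target curvature is negative, Kato's inequality gives
$$(\partial_s^2+\partial_s+\Delta_{S^2})|\xi|\ge-|\mathcal J_t\xi|.$$
The barrier $e^{-3s/4}$ thus bounds $|\xi|$ uniformly in $t$.

The singular off-diagonal terms $\partial_\theta y_i/\sigma$ enter only the equations for $y_j$ with $j>i$. Schauder estimates on $\mathbb R\times S^{2j+2}$, applied successively for $j=0,1,2$, therefore bound the $C^{2,1/8}$ norms by the source and $\sup|\xi|$. Lower-order terms are absorbed by interpolation. The method of continuity now shows that $\mathcal J_{\rm KN}$ is invertible for this weight.

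As $s\to-\infty$, $\mathcal J_{\rm KN}$ differs from its throat limit by $O(e^s)$. In the parallel frame of Sec. B, the angular part of that limit consists of Legendre operators of orders $0,2,1,1$. Its zero mode $Y/|Y|$ is not even, so no even exponent lies in $(-2,1)$. For a source in $\mathcal X^0$, the bound on the solution therefore improves from $e^{-3s/4}$ to $e^{s/4}$, and then to $e^{3s/4}$.

The implicit function theorem now solves Eq. (D1) for small $\epsilon$. Moreover $\tilde{\mathbf y}\to0$ as $\epsilon\to0$, uniformly on compact sets of $(k,\mu)$.

**The constraints.** We use their Cauchy-Riemann structure, as in Refs. [3,12]. With $\partial=\frac12(\partial_s-i\partial_\theta)$, the remaining Einstein equations are
$$\mathcal C\equiv\partial^2N-2\,\partial\nu\,\partial N+2N\,\partial\Phi\cdot\partial\Phi=0.$$
Equation (D1) implies $\bar\partial\mathcal C=-\frac12b\,\vartheta'\partial N$.

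Extend $\theta$ to a circle, with $N$ odd. The $1/\sigma$ terms in $\mathcal C$ cancel, so $\mathcal C$ is continuous across the axis. The NHG and flat space both satisfy the constraint, so $e^{-s}\mathcal C\to0$ at both ends.

Integrating $\bar\partial(e^{-s-i\theta}\mathcal C)$ over the cylinder gives $b\int\vartheta'e^{-s-i\theta}\partial N=0$. This integral is nonzero at $\epsilon=0$, and hence for small $\epsilon$. So $b=0$. Then $e^{-s-i\theta}\mathcal C$ is holomorphic and decays at both ends, so it vanishes.

On the axis, $\mathcal C=0$ says that $\nu+2u+\log\sigma$ is constant. There is thus no conical deficit, since the NHG has none. It follows that $\delta\nu\to0$ at infinity, while the limit of $\delta\log N$ only rescales time.

Recovering $\varpi$ and $A_\tau$ by quadrature gives a solution of the theory (1). It is smooth outside the horizon, by iterating the local estimates. It is asymptotically flat, with corrections that are at most $O(r^{-3/4})$.

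### E. The amplitude of the singular mode

Since $z_*\le\pi$ by Eq. (6), these solutions differ from their NHG by $O(\rho^{3/4})$ in the norms above, uniformly in $\epsilon$ and $Q$. The matter deviations carry an extra factor of $Q$.

The deviations thus satisfy Eq. (A1) with quadratic errors $O(\rho^{3/2})$. In the second equation the error is also $O(W)$ at the poles, which compensates for $|T|\sim1/W$. So Eq. (A2) holds with errors $O(\rho^{3/2})$, uniformly in $z$. In particular $c=c_1\rho+O(\rho^{3/2})$.

Let $y(\rho)$ be the coefficient of $\Xi$ in $\hat\xi$. The $\alpha$ component of $\Xi$ is $O(Q)$, and $\Xi\cdot\nabla\mathcal V=2\mu\Gamma a(\eta+a\alpha_1)$. Projecting Eq. (A2) and using Eq. (B9) gives
$$[\mathcal D(\mathcal D+1)-\lambda]\,y=c\,Q\epsilon^2[\mathcal S+O(\epsilon^2)]+O(Q\rho^{3/2}).$$
Since $2-\lambda=3\epsilon^2\mathcal F+O(\epsilon^4)$ and $y\to0$ at the horizon,
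$$y=\mathcal A\rho^\gamma+c_1Q\left[\frac{\mathcal S}{3\mathcal F}+O(\epsilon^2)\right]\rho+O(Q\rho^{3/2}).\tag{E1}$$
The remainder is uniform because $\gamma$ stays away from $3/2$.

For KN itself, $\rho=r-1$ and $h_3=2\rho/(1+K)+O(\rho^2)$, so $c_1=3/(1+K)$. By Eq. (A2), the $O(\rho)$ part of $\hat\xi$ is a multiple of $\zeta_0$. At the equator $f=0$ and $\partial_ru=-Q^2/(1+K)$, while $\zeta_0$ has $\alpha_1=Q$. Hence KN has $y=-Q\rho/(1+K)+O(Q\rho^2)$.

Now let $\epsilon\to0$ in $c$ and $y/Q$ at fixed $\rho$, and afterwards let $\rho\to0$. Comparing Eq. (E1) with the KN values gives Eq. (10).

All other even eigenvalues exceed $2$, and the source in Eq. (A2) is $O(\rho)$. So $\hat\xi=\mathcal A\rho^\gamma\Xi+O(\rho)$ in $L^2(Wdz)$. By interior estimates this also holds near the equator, with two $\mathcal D$ derivatives.

On the equator $\hat\xi=\xi$, and $\Xi$ has $\alpha_1=Q[1+O(\epsilon^2)]$ and $\mathrm{Re}\,\beta=k+O(\epsilon^2)$. Both $u$ and $\psi$ therefore contain a nonzero $\rho^\gamma$ term. The equatorial plane is totally geodesic, and the affine parameter along $U$ is $\ell\propto\rho[1+O(\rho^{3/4})]$. Finally,
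$$F(U,\partial_\phi)=\frac{d\psi}{d\ell},\qquad R(U,\partial_\phi,U,\partial_\phi)=-e^{-u}\frac{d^2e^{-u}}{d\ell^2},$$
where the second relation is the geodesic deviation equation for $\partial_\phi$. Since $\gamma<1$, the $\rho^\gamma$ terms dominate, and Eq. (11) follows.

### F. The massive dilaton

For the dilaton, $\mathsf e_Z=e^u(e^{-ga/2}d\psi+ie^{ga/2}d\chi)$, so Eq. (3) holds with $\Lambda Z=\bar Z/2$. Sections A and B apply through Eq. (B4), with $a$ and $\eta$ now even functions of $x$ and with $a'(z_e)=0$ as the shooting condition. We use Eq. (B4) only as a variational bound.

As $k\to1$ one finds
$$q=-\tfrac14Q^2S,\qquad(\sigma B)_x=S+P_2(x),\qquad S\equiv H_0(1/\Gamma),$$
where $P_2$ is the Legendre polynomial. Choosing $\eta=0$ gives, at leading order,
$$I-2\|\xi\|^2=-\tfrac12\epsilon^2\langle S,H^{-1}(S+P_2)\rangle.$$
Now $H_0+\mu\le H\le2(H_0+\mu)$ and $\langle S,P_2\rangle=6(3-\pi)$. Hence
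$$\langle S,H^{-1}S\rangle\ge\frac{45(\pi-3)^2}{6+\mu}>\frac{2/5}{6+\mu}\ge\langle P_2,H^{-1}P_2\rangle.$$
By the Cauchy-Schwarz inequality, $I<2\|\xi\|^2$ for small $Q\neq0$. So the lowest even eigenvalue is below $2$. It is positive by continuity, since $L\ge\min(2,\mu)$ at $\epsilon=0$. Thus $0<\gamma<1$.
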